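\documentclass{amsart}
\usepackage{amssymb,tikz-cd,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ft}{\mathsf{ft}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\sect}[1]{\langle #1\rangle}
\newcommand{\Bsys}{\mathbf{Bsys}}
\newcommand{\Csys}{\mathbf{Csys}}
\newcommand{\preC}{\mathbf{preCsys}}
\newcommand{\Bfr}{\mathbf{Bfr}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\CC}{\mathbf{C}}

\begin{document}

\title[Type dependency for every choice of structural rules]{Algebraic presentations of type dependency\\ for every choice of structural rules}
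\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahrens, Emmenegger, North and Rijke proved Voevodsky's conjecture that B-systems are equivalent to C-systems. Their theorem concerns type theories that have all three structural rules: weakening, projection and substitution.

We extend the equivalence to each of the six well-formed sets of these rules, by replacing the pullback axiom of C-systems with a unique factorisation axiom. In particular, we obtain a categorical description of Voevodsky's non-unital B-systems. In each of the six cases, the equivalence lifts to type and term constructors, and the B-systems are exactly the algebras of the corresponding monad of Garner. Finally, we show that none of Voevodsky's nine axioms for B-systems follows from the other eight.
\end{abstract}

\maketitle

\section{Introduction}

Voevodsky's programme for a mathematical theory of type theories uses two descriptions of type dependency. A \emph{C-system}, or contextual category \cite{Car86,Voe16}, records contexts and the simultaneous substitutions between them. A \emph{B-system} \cite{Voe14} records only judgements, with one operation for each structural rule. Voevodsky conjectured that the two notions are equivalent. This was proved by Ahrens, Emmenegger, North and Rijke \cite{AENR23,AENR25}.

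On the side of B-systems, structural rules can simply be left out. Write $w$, $p$ and $s$ for weakening, projection (the variable rule) and substitution. The projection rule cannot be stated without weakening, so there are six possibilities:
\[
\emptyset,\qquad \{w\},\qquad \{s\},\qquad \{w,p\},\qquad \{w,s\},\qquad \{w,p,s\}.
\]
Garner \cite{Gar15} studied the syntax of all six. The case $\{w,s\}$ gives Voevodsky's \emph{non-unital} B-systems, which he describes as having ``no direct connection to C-systems and therefore no direct connection to categories'' \cite[\S1]{Voe14}. The theorem of \cite{AENR25} covers the last case only.

In this work we construct the equivalence for every set $D$ in the list. The results are summarised in the following diagram, where $T_D$ is Garner's monad and the leftmost equivalence is his.
\[
\begin{tikzcd}[column sep=3.5em]
D\text{-}\mathbf{GAT} \ar[r,leftrightarrow,"\simeq"]
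& \mathbf{Alg}(T_D) \ar[r,leftrightarrow,"\simeq","\S\ref{sec:garner}"']
& \Bsys_D \ar[r,leftrightarrow,"\simeq","\S\ref{sec:equiv}"']
& \Csys_D
\end{tikzcd}
\]

\subsection{Replacing the pullback axiom}

Without weakening there are no canonical projections. With weakening alone, or with weakening and substitution, the canonical squares need not be pullbacks (Example~\ref{exa:terminal}). We therefore start from another reading of the pullback axiom: every arrow into an extended context $\Gamma.A$ factors uniquely as $\q(g,A)\circ e$, where $e$ is a section of a projection.

A unique factorisation of this shape exists for every $D$, and only the list of admissible arrows $e$ changes. For instance, the counterpart of a non-unital B-system is obtained by allowing $e$ to be either a section or a composite of projections.

\subsection{Related work}

Our description of arrows extends the description by lists of terms in \cite{Voe14,AENR25}. The operations of our pre-C-systems are those of Ehrhard's calculus \cite{Ehr88}, as recalled in \cite{KX25}. The factorisation axiom is an instance of Diers' notion of multi-adjoint \cite{Die79}. A survey of semantic frameworks with all the structural rules is given in \cite{ALN25}.

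Garner \cite{Gar15} describes his monads combinatorially. A precise comparison of their algebras with B-frames carrying substitution, weakening or generic elements is left open in \cite[\S4.1]{AENR25}. For $D=\{w,p,s\}$, an equivalence can already be obtained by composing the theorems of \cite{Car86,Gar15,AENR25}.

Kaposi and Xie \cite{KX25} study a calculus of single substitutions with fewer equations than B-systems. It has the same syntax, but more models. Fiore and Ranchod \cite{FR25} treat single-variable substitution for linear, affine and relevant syntax without type dependency. Aberl\'e \cite{Abe24} proposes a semantics for substructural dependent types that drops the universal property of context extension. The last two works vary exchange and contraction, which we do not treat as separate rules.

\subsection{About the present work}

We prove the following for each of the six sets $D$.
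\begin{enumerate}
\item $D$-B-systems are equivalent to $D$-C-systems (Theorem~\ref{thm:main}). The proof does not use the theorem of \cite{AENR25}, which is the case $D=\{w,p,s\}$.
\item The equivalence lifts to type constructors, term constructors and equations between them (Theorem~\ref{thm:constructors}).
\item $D$-B-systems are the algebras of $T_D$, with explicit maps in both directions (Theorem~\ref{thm:garner}).
\item No axiom of $D$-B-systems can be dropped from the equivalence (Theorem~\ref{thm:indep}).
\end{enumerate}
The first three results address the questions on substructural rules, on constructors and on Garner's algebras raised in \cite[\S6]{AENR25}.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:csys} and~\ref{sec:bsys} define the two structures, and Section~\ref{sec:equiv} compares them. Sections~\ref{sec:constructors}--\ref{sec:indep} contain the other three results and are independent of each other.

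\section{Preliminaries: B-frames and regimes}\label{sec:prelim}

\begin{defi}
A \textbf{B-frame} $\B$ consists of a rooted tree, whose nodes are called \emph{contexts}, together with sets of terms. The root is written $1$, and the children of $\Gamma$ are written $\Gamma.A$, for $A$ in a set $\Ty(\Gamma)$ of \emph{types}. For each $A\in\Ty(\Gamma)$ there is a set $\Tm(\Gamma,A)$ of \emph{terms}. A \emph{judgement} in context $\Gamma$ is a type or a term in context $\Gamma$, and $\ell(\Gamma)$ is the distance of $\Gamma$ from the root.

A homomorphism of B-frames is a map of rooted trees together with maps $\Tm(\Gamma,A)\to\Tm(H\Gamma,HA)$. We write $\Bfr$ for the resulting category.
\end{defi}

The \emph{slice} $\B/\Gamma$ consists of the contexts extending $\Gamma$, with $\Gamma$ as root, and their judgements. A homomorphism $H$ defined on $\B/\Gamma$ restricts to $\B/\Theta$ for each $\Theta$ extending $\Gamma$. We denote the restriction by $H$ as well.

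\begin{defi}
A \textbf{regime} is a set $D\subseteq\{w,p,s\}$ that contains $w$ if it contains $p$. The regime $\{w,p,s\}$ is called \textbf{full}.
\end{defi}

Regimes are the ``decent'' sets of \cite{Gar15}. Fix a regime $D$. We write $\Delta'\preceq\Delta$ if either $\Delta'=\Delta$, or $w\in D$ and $\Delta'$ is an initial segment of $\Delta$. Statements about an operation that is absent from $D$ are to be ignored.

\section{The category of $D$-C-systems}\label{sec:csys}

\subsection{Pre-C-systems and C-systems}

\begin{defi}\label{def:preC}
A \textbf{pre-$D$-C-system} consists of a B-frame and a strict category $\C$ whose objects are its contexts, with the following structure. Each $f\colon\Delta\to\Gamma$ sends $A\in\Ty(\Gamma)$ and $x\in\Tm(\Gamma,A)$ to
\[
A[f]\in\Ty(\Delta),\qquad x[f]\in\Tm(\Delta,A[f]),\qquad \q(f,A)\colon\Delta.A[f]\to\Gamma.A .
\]
This is functorial: $J[\id]=J$ and $J[f\circ h]=J[f][h]$ for every judgement $J$, and
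\[
\q(\id,A)=\id,\qquad \q(f\circ h,A)=\q(f,A)\circ\q(h,A[f]).
\]
Moreover:
\begin{enumerate}
\item if $w\in D$, there are \emph{projections} $\pi_A\colon\Gamma.A\to\Gamma$ with $\pi_A\circ\q(f,A)=f\circ\pi_{A[f]}$;
\item if $s\in D$, there are arrows $\sect x\colon\Gamma\to\Gamma.A$ with $\sect x\circ f=\q(f,A)\circ\sect{x[f]}$;
\item if $p\in D$, there are terms $v_A\in\Tm(\Gamma.A,A[\pi_A])$ with $v_A[\q(f,A)]=v_{A[f]}$;
\item if $w,s\in D$, then $\pi_A\circ\sect x=\id$;
\item if $D$ is full, then $v_A[\sect x]=x$ and $\q(\pi_A,A)\circ\sect{v_A}=\id$.
\end{enumerate}
A morphism is a homomorphism of B-frames together with a functor that agrees with it on objects, preserving all this structure. We obtain a category $\preC_D$.
\end{defi}

For $\Delta'\preceq\Delta$, let $\pi_{\Delta/\Delta'}\colon\Delta\to\Delta'$ be the composite of projections, which is the identity if $\Delta'=\Delta$.

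\begin{defi}\label{def:C}
A \textbf{head} of a context $\Delta$ is one of the following.
\begin{itemize}
\item If $D$ is not full: a context $\Delta'.B\preceq\Delta$. Its arrow is $\pi_{\Delta/\Delta'.B}\colon\Delta\to\Delta'.B$.
\item If $s\in D$: a term $x\in\Tm(\Delta,B)$. Its arrow is $\sect x\colon\Delta\to\Delta.B$.
\end{itemize}
We denote a head by its arrow. A \textbf{$D$-C-system} is a pre-$D$-C-system such that:
\begin{enumerate}[label=(C\arabic*)]
\item $\C(\Delta,1)$ is $\{\pi_{\Delta/1}\}$ if $1\preceq\Delta$, and is empty otherwise;
\item every arrow $\Delta\to\Gamma.A$ equals $\q(g,A)\circ e$ for a unique pair consisting of a head $e\colon\Delta\to\Delta'.B$ and an arrow $g\colon\Delta'\to\Gamma$ with $A[g]=B$.
\end{enumerate}
We write $\Csys_D$ for the full subcategory of $\preC_D$ on the $D$-C-systems.
\end{defi}

Condition (C2) says that context extension, as a functor $\int\Ty\to\C$, has a left multi-adjoint whose universal arrows are the heads.

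\subsection{Comparison with Voevodsky's structures}

When $w,s\in D$, terms can be recovered from the category. Recall that a \emph{C0-system} is defined like a C-system, except that the squares $\pi_A\circ\q(f,A)=f\circ\pi_{A[f]}$ are only required to commute \cite[Def.~2.1]{Voe16}.

\begin{prop}\label{prop:compare}\leavevmode
\begin{enumerate}
\item For the full regime, $\Csys_D$ is equivalent to the category of C-systems.
\item For $D=\{w,s\}$, it is equivalent to the category of those C0-systems in which:
\begin{enumerate}
\item for every section $t$ of $\pi_A$ and every $f\colon\Delta\to\Gamma$, there is a section $t'$ of $\pi_{A[f]}$ with $t\circ f=\q(f,A)\circ t'$;
\item every arrow into $\Gamma.A$ equals $\q(g,A)\circ e$ for a unique pair $(g,e)$ in which $e$ is a section of a projection or a possibly empty composite of projections.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
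In both cases a $D$-C-system has an underlying C0-system, and $\pi_A\circ\q(g,A)\circ\sect x=g$.

(1) By (C2), arrows into $\Gamma.A$ correspond to pairs $(g,x)$. Composing with $\pi_A$ gives $g$, and composing with $\q(f,A)$ sends $(k,y)$ to $(f\circ k,y)$. Hence the canonical squares are pullbacks, and $x\mapsto\sect x$ is a bijection onto the sections of $\pi_A$. The axioms then force $\sect{x[f]}$ to be the pullback of $\sect x$, and $\sect{v_A}$ to be the diagonal. Conversely, in a C-system these definitions satisfy all the axioms, by the universal property of pullbacks.

(2) We claim again that every section $t$ of $\pi_A\colon\Gamma.A\to\Gamma$ is $\sect x$ for a unique $x$. By (C2), it suffices to exclude $t=\q(g,A)\circ\pi_{\Gamma/\Delta'.B}$. In that case $\id_\Gamma=g\circ\pi$, where $\pi=\pi_{\Gamma/\Delta'}$ is a nonempty composite of projections. Write $\Gamma=\Gamma_0.C$ and factor $g=\q(k,C)\circ e$. If $e$ is a composite of projections, then $\id_\Gamma=\q(k,C)\circ(e\circ\pi)$. If $e=\sect y$, then $\id_\Gamma=\q(k\circ\pi,C)\circ\sect{y[\pi]}$. Either factorisation differs from $\q(\id,C)\circ\id$, contradicting (C2). This proves the claim, and (a) and (b) follow.

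Conversely, given (a) and (b), take the sections as terms and put $t[f]:=t'$. By (b), $t'$ is unique, so this is functorial, and (C2) holds.

In both cases, the action on terms and the terms $v_A$ are characterised by equations in the C0-system. Thus they are preserved by its homomorphisms.
\end{proof}

\section{The category of $D$-B-systems}\label{sec:bsys}

\begin{defi}\label{def:B}
A \textbf{pre-$D$-B-system} is a B-frame $\B$ equipped, for $A\in\Ty(\Gamma)$ and $x\in\Tm(\Gamma,A)$, with
\begin{itemize}
\item homomorphisms of B-frames $W_A\colon\B/\Gamma\to\B/\Gamma.A$, if $w\in D$;
\item homomorphisms of B-frames $S_x\colon\B/\Gamma.A\to\B/\Gamma$, if $s\in D$;
\item terms $\delta_A\in\Tm(\Gamma.A,W_AA)$, if $p\in D$.
\end{itemize}
We call the maps $W_A$ and $S_x$ \emph{operators}. The structure is a \textbf{$D$-B-system} if it satisfies those of the following nine axioms that mention only its operations. Here $B$ and $y$ range over the types and terms in the source of the operator on the left.
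\[
\begin{array}{ll@{\qquad}ll}
(WW) & W_AW_B=W_{W_AB}W_A & (SW) & S_xW_B=W_{S_xB}S_x\\
(WS) & W_AS_y=S_{W_Ay}W_A & (SS) & S_xS_y=S_{S_xy}S_x\\
(W\delta) & W_A\delta_B=\delta_{W_AB} & (S\delta) & S_x\delta_B=\delta_{S_xB}\\[1ex]
(U1) & S_xW_A=\id \text{ on } \B/\Gamma & (U2) & S_x\delta_A=x\\
(U3) & S_{\delta_A}W_A=\id \text{ on } \B/\Gamma.A
\end{array}
\]
Homomorphisms are homomorphisms of B-frames that preserve the operations. We obtain a category $\Bsys_D$.
\end{defi}

The full regime gives the B-systems of \cite{Voe14,AENR25}, and $\{w,s\}$ gives the non-unital B-systems of \cite{Voe14}. Slices of a $D$-B-system are $D$-B-systems. The first six axioms say that the operators are homomorphisms between them.

\begin{prob}\label{prob:U}
To construct a functor $\UU\colon\preC_D\to\Bsys_D$.
\end{prob}

\begin{constr}[for Problem~\ref{prob:U}]
Let $\E$ be a pre-$D$-C-system with B-frame $\B$, and let $f\colon\Delta\to\Gamma$. For $\Theta$ extending $\Gamma$, iterating $\q$ gives a \emph{lift} $f'\colon f^*\Theta\to\Theta$ of $f$. Put $f^*J:=J[f']$ for $J$ in context $\Theta$. This defines a homomorphism of B-frames $f^*\colon\B/\Gamma\to\B/\Delta$, whose restriction to $\B/\Theta$ is $(f')^*$. We have $\id^*=\id$ and $(f\circ h)^*=h^*f^*$. Define
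\[
W_A:=\pi_A^*,\qquad S_x:=\sect x^*,\qquad \delta_A:=v_A .
\]
The equations in Definition~\ref{def:preC}(1)--(3), applied to the lifts of $f$, show that every $f^*$ preserves $W$, $S$ and $\delta$. This gives the first six axioms. Conditions (4) and (5) give $(U1)$--$(U3)$. Morphisms preserve all the ingredients, so $\UU$ is a functor.\qed
\end{constr}

\section{Equivalence between $D$-B-systems and $D$-C-systems}\label{sec:equiv}

We construct a left adjoint $\CC$ to $\UU$ and then identify its image. Fix a $D$-B-system $\B$. For $\Delta'\preceq\Delta$, let $W_{\Delta/\Delta'}\colon\B/\Delta'\to\B/\Delta$ be the composite of weakenings.

\subsection{Arrows and their composition}

\begin{defi}\label{def:arrows}
By recursion on $\ell(\Gamma)$, we define sets $\C(\Delta,\Gamma)$ of formal expressions, and for each $f\in\C(\Delta,\Gamma)$ a homomorphism of $D$-B-systems $f^*\colon\B/\Gamma\to\B/\Delta$.
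\begin{enumerate}
\item If $1\preceq\Delta$, there is an arrow $\varepsilon_\Delta\colon\Delta\to1$, with $\varepsilon_\Delta^*:=W_{\Delta/1}$.
\item If $s\in D$, there is an arrow $(g,x)\colon\Delta\to\Gamma.A$ for each $g\colon\Delta\to\Gamma$ and $x\in\Tm(\Delta,g^*A)$, with $(g,x)^*:=S_x\,g^*$.
\item If $D$ is not full, there is an arrow $g^+_\Delta\colon\Delta\to\Gamma.A$ for each $g\colon\Delta'\to\Gamma$ such that $\Delta'.B\preceq\Delta$, where $B=g^*A$. We put
\begin{equation}\label{eq:plusstar}
(g^+_\Delta)^*:=W_{\Delta/\Delta'.B}\,g^* .
\end{equation}
\end{enumerate}
\end{defi}

Whenever $g^+_\Delta$ appears, $\Delta'$ and $B$ have the meaning they have in (3). In the full regime, the clauses below that involve $g^+_\Delta$ are omitted for now. They are recovered in Lemma~\ref{lem:full}.

We define three operations on arrows. Each comes with a formula for its action on judgements. For the recursive ones, the formula is proved along with the definition and ensures that the clauses are well typed.

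\emph{Weakening.} For $f\colon\Delta\to\Gamma$ and $\Delta\preceq\Theta$, define $f_\Theta\colon\Theta\to\Gamma$ by
\begin{equation}\label{eq:weak}
(\varepsilon_\Delta)_\Theta:=\varepsilon_\Theta,\qquad
(g,x)_\Theta:=(g_\Theta,W_{\Theta/\Delta}\,x),\qquad
(g^+_\Delta)_\Theta:=g^+_\Theta .
\end{equation}
Then $(f_\Theta)^*=W_{\Theta/\Delta}f^*$, using $(WS)$ for the second clause. Clearly $f_\Delta=f$ and $(f_\Theta)_\Xi=f_\Xi$.

\emph{Truncation.} If $w\in D$ and $f\colon\Delta\to\Gamma.A$, define $\ft f\colon\Delta\to\Gamma$ by
\begin{equation}\label{eq:ft}
\ft(g,x):=g,\qquad \ft(g^+_\Delta):=g_\Delta .
\end{equation}
Then $(\ft f)^*=f^*W_A$. Indeed, $g^*$ is a homomorphism, so by $(U1)$ and by the formula for weakening,
\[
S_x\,g^*W_A=S_xW_{g^*A}\,g^*=g^*,\qquad
W_{\Delta/\Delta'.B}\,g^*W_A=W_{\Delta/\Delta'}\,g^*=(g_\Delta)^*.
\]
For $f\colon\Delta\to\Gamma$ and $\Gamma'\preceq\Gamma$, let $f|\Gamma'\colon\Delta\to\Gamma'$ be obtained by iterating $\ft$. Then
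\[
(f|\Gamma')^*=f^*W_{\Gamma/\Gamma'},\qquad f_\Theta|\Gamma'=(f|\Gamma')_\Theta ,
\]
the second equation by inspection of \eqref{eq:weak} and \eqref{eq:ft}.

\emph{Composition.} For $f\colon\Delta\to\Gamma$ and $h\colon\Theta\to\Delta$, define $f\circ h$ by recursion on $\ell(\Gamma)$:
\begin{equation}\label{eq:comp}
\varepsilon_\Delta\circ h:=h|1,\qquad
(g,x)\circ h:=(g\circ h,h^*x),\qquad
g^+_\Delta\circ h:=g\star(h|\Delta'.B).
\end{equation}
Here $g\star{-}$ takes arrows into $\Delta'.B$ to arrows into $\Gamma.A$, by
\begin{equation}\label{eq:star}
g\star(k,y):=(g\circ k,y),\qquad g\star k^+_\Theta:=(g\circ k)^+_\Theta .
\end{equation}
Then $(f\circ h)^*=h^*f^*$. For the first clause this is the formula for truncation. For the second, $S_{h^*x}h^*g^*=h^*S_x\,g^*$. For the third, the induction hypothesis and \eqref{eq:star} give $(g\star h')^*=h'^*g^*$, and $h'=h|\Delta'.B$ satisfies $h'^*=h^*W_{\Delta/\Delta'.B}$.

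\begin{lem}\label{lem:assoc}
The following hold whenever they are well typed.
\begin{enumerate}[label=(\alph*)]
\item $f_\Delta\circ h=f\circ(h|\Delta_0)$, where $\Delta_0\preceq\Delta$ is the domain of $f$.
\item $f\circ h_\Xi=(f\circ h)_\Xi$.
\item $\ft(f\circ h)=(\ft f)\circ h$.
\item $(f\circ h)\circ l=f\circ(h\circ l)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove the claims in order, by induction on the length of the codomain of $f$. There is at most one arrow from a given context to $1$, so that case is trivial. When $f$ has the form $g^+$, we write $h'=h|\Delta'.B$.

(a) For $f=(g,x)$, use the induction hypothesis and $h^*W_{\Delta/\Delta_0}x=(h|\Delta_0)^*x$. For $f=g^+_{\Delta_0}$, both sides are $g\star h'$.

(b) For $f=(g,x)$, use the induction hypothesis and $(h_\Xi)^*=W_{\Xi/\Theta}h^*$. For $f=g^+_\Delta$, we need $g\star h'_\Xi=(g\star h')_\Xi$. This follows from the induction hypothesis if $h'=(k,y)$, and is immediate if $h'=k^+_\Theta$.

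(c) For $f=(g,x)$, both sides are $g\circ h$. For $f=g^+_\Delta$, we have $\ft(g\star h')=g\circ\ft h'$. This is immediate if $h'=(k,y)$, and is (b) if $h'=k^+_\Theta$. By (a), $g\circ\ft h'=g\circ(h|\Delta')=g_\Delta\circ h$.

(d) For $f=(g,x)$, use the induction hypothesis and $(h\circ l)^*=l^*h^*$. Let $f=g^+_\Delta$. By (c), $(h\circ l)|\Delta'.B=h'\circ l$, so we must show that
\[
(g\star h')\circ l=g\star(h'\circ l).
\]
If $h'=(k,y)$, the two sides are $((g\circ k)\circ l,l^*y)$ and $(g\circ(k\circ l),l^*y)$. If $h'=k^+_\Theta$, they are $(g\circ k)\star l'$ and $g\star(k\star l')$, for the same truncation $l'$ of $l$. In both cases they agree by \eqref{eq:star} and the induction hypothesis for $g$.
\end{proof}

\begin{lem}\label{lem:full}
In the full regime, define $g^+_\Delta:=(g_\Delta,W_{\Delta/\Delta'.B}\,\delta_B)$. Then all the omitted clauses of \eqref{eq:plusstar}--\eqref{eq:star} hold as equations.
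\end{lem}

\begin{proof}
Write $W=W_{\Delta/\Delta'.B}$. By $(WS)$ and $(U3)$,
\[
(g^+_\Delta)^*=S_{W\delta_B}WW_B\,g^*=WS_{\delta_B}W_B\,g^*=Wg^* .
\]
The clauses in \eqref{eq:weak} and \eqref{eq:ft} are immediate. If $h|\Delta'.B=(k,y)$, then
\[
h^*W\delta_B=S_y\,k^*\delta_B=S_y\,\delta_{k^*B}=y
\]
by $(U2)$. Hence $g^+_\Delta\circ h=(g\circ k,y)$ by Lemma~\ref{lem:assoc}(a). The second clause of \eqref{eq:star} follows from Lemma~\ref{lem:assoc}(b) and $k^*B=(g\circ k)^*A$.
\end{proof}

From now on we use $g^+_\Delta$ in all regimes.

\subsection{From $D$-B-systems to $D$-C-systems}

\begin{prob}\label{prob:C}
To construct a $D$-C-system $\CC\B$ with $\UU\CC\B=\B$.
\end{prob}

\begin{constr}[for Problem~\ref{prob:C}]
Put $\id_1:=\varepsilon_1$ and $\id_{\Gamma.A}:=(\id_\Gamma)^+_{\Gamma.A}$. By induction, $\id^*=\id$ and $\id\circ h=h$. Since $\ft(\id_{\Gamma.A})=(\id_\Gamma)_{\Gamma.A}$, we have $\id_\Delta|\Delta_0=(\id_{\Delta_0})_\Delta$ for $\Delta_0\preceq\Delta$. Now $f\circ\id=f$ follows by induction. The only nontrivial case is
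\[
g^+_\Delta\circ\id_\Delta=g\star(\id_{\Delta'})^+_\Delta=(g\circ\id)^+_\Delta=g^+_\Delta .
\]
With Lemma~\ref{lem:assoc}(d), this makes $\C$ a category. For $f\colon\Delta\to\Gamma$, define
\[
J[f]:=f^*J,\quad \q(f,A):=f^+_{\Delta.f^*A},\quad \pi_A:=(\id_\Gamma)_{\Gamma.A},\quad \sect x:=(\id,x),\quad v_A:=\delta_A .
\]
By \eqref{eq:comp} and Lemma~\ref{lem:assoc}(a),(b),
\[
\q(f,A)\circ h=f\star h,\qquad \pi_A\circ h=\ft h,\qquad f\circ\pi_{\Theta/\Delta}=f_\Theta .
\]
Functoriality of $\q$ follows from \eqref{eq:star}. Conditions (1)--(5) of Definition~\ref{def:preC} are verified as follows.
\begin{enumerate}
\item $\pi_A\circ\q(f,A)=f_{\Delta.f^*A}=f\circ\pi_{f^*A}$.
\item $\sect x\circ f=(f,f^*x)=f\star\sect{f^*x}$.
\item $\delta_A[\q(f,A)]=f^*\delta_A=\delta_{f^*A}$.
\item $\pi_A\circ\sect x=\ft(\id,x)=\id$.
\item $\delta_A[\sect x]=S_x\delta_A=x$, and $\q(\pi_A,A)\circ\sect{\delta_A}=(\pi_A,\delta_A)=\id_{\Gamma.A}$.
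\end{enumerate}
Moreover,
\begin{equation}\label{eq:normal}
\varepsilon_\Delta=\pi_{\Delta/1},\qquad (g,x)=\q(g,A)\circ\sect x,\qquad g^+_\Delta=\q(g,A)\circ\pi_{\Delta/\Delta'.B}.
\end{equation}
So (C1) and (C2) hold by Definition~\ref{def:arrows}.

Finally, $\q(f,A)^*$ is the restriction of $f^*$. Hence the map $f^*$ used to define $\UU$ is that of Definition~\ref{def:arrows}. Since $\pi_A^*=W_A$ and $\sect x^*=S_x$, we get $\UU\CC\B=\B$.\qed
\end{constr}

\subsection{The adjunction and the equivalence}

\begin{lem}\label{lem:universal}
For a pre-$D$-C-system $\E$, every homomorphism $H\colon\B\to\UU\E$ extends uniquely to a morphism $\CC\B\to\E$.
\end{lem}

\begin{proof}
Use \eqref{eq:normal} to define the notations $\varepsilon_\Delta$, $(g,x)$ and $g^+_\Delta$ in $\E$. An extension must satisfy
\[
H\varepsilon_\Delta=\varepsilon_{H\Delta},\qquad H(g,x)=(Hg,Hx),\qquad H(g^+_\Delta)=(Hg)^+_{H\Delta}.
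\]
This proves uniqueness. We take these equations as a recursive definition. It is well typed because $(Hf)^*H=Hf^*$, which follows by the same recursion since $H$ preserves the operators.

In $\E$, put $f_\Theta:=f\circ\pi_{\Theta/\Delta}$, $\ft f:=\pi_A\circ f$ and $g\star h:=\q(g,A)\circ h$. Then every clause of \eqref{eq:weak}--\eqref{eq:star} is a valid equation in $\E$. The clauses for $(g,x)_\Theta$ and $(g,x)\circ h$ follow from Definition~\ref{def:preC}(2). Those for $\ft$ follow from (1) and (4), and those for $\star$ from functoriality of $\q$. The others are immediate. In the full regime, the equation defining $g^+_\Delta$ in Lemma~\ref{lem:full} is valid too: with $\pi=\pi_{\Delta/\Delta'.B}$, conditions (2) and (5) give
\[
(g\circ\pi_B\circ\pi,\;v_B[\pi])=\q(g,A)\circ\q(\pi_B,B)\circ\sect{v_B}\circ\pi=\q(g,A)\circ\pi .
\]
By successive inductions, $H$ therefore preserves weakening of arrows, truncation and composition, and it preserves ${}^+$ in every regime. Identities, $\q$, $\pi$ and $\sect{-}$ are defined from these, so they are preserved as well.
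\end{proof}

\begin{thm}\label{thm:main}
Let $D$ be any regime.
\begin{enumerate}
\item $\CC$ extends to a left adjoint of $\UU\colon\preC_D\to\Bsys_D$, whose unit is the identity.
\item The counit at $\E$ is invertible if and only if $\E$ is a $D$-C-system.
\end{enumerate}
Hence $\UU$ and $\CC$ form an equivalence $\Csys_D\simeq\Bsys_D$.
\end{thm}

\begin{proof}
The first claim is Lemma~\ref{lem:universal}. If the counit $\CC\UU\E\to\E$ is invertible, then $\E$ is a $D$-C-system because $\CC\UU\E$ is one. Conversely, let $\E$ be a $D$-C-system. The counit is the identity on B-frames. It is bijective on arrows into $1$ by (C1). If it is bijective on arrows into $\Gamma$, then it is bijective on arrows into $\Gamma.A$ by (C2) and \eqref{eq:normal}.
\end{proof}

By Proposition~\ref{prop:compare}, the full regime gives the equivalence between B-systems and C-systems. The regime $\{w,s\}$ gives the following.

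\begin{cor}
The category of non-unital B-systems is equivalent to the category of C0-systems satisfying conditions (a) and (b) of Proposition~\ref{prop:compare}.
\end{cor}

\begin{exa}\label{exa:terminal}
The terminal B-frame has one context $n$ of each length and one term of each type. It is a $D$-B-system for every $D$. In the full regime there is exactly one arrow $n\to m$. For $D=\{w\}$, the arrows $n\to m$ are the order-preserving injections $\{1,\dots,m\}\to\{1,\dots,n\}$. For $D=\{w,s\}$, they are the order-preserving partial injections. In the last two cases the canonical square of a projection along itself is not a pullback, since a diagonal would send two variables to the same one.
\end{exa}

\section{Type and term constructors}\label{sec:constructors}

A constructor assigns a conclusion to each instance of its premises, in each context. On a B-system it must commute with the structural operators. On a C-system it must commute with all arrows. We make this precise by presenting a rule as a morphism from its premises to its conclusion. This is a variant of the usual algebraic treatment of logical structure; compare \cite[\S1.2]{KL21} and \cite{Uem23}.

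\begin{defi}
A \textbf{$D$-theory} $\mathcal T$ is a well-ordered list of rules. Rules are defined by recursion, together with a category $\Bsys_{\mathcal T}$ of models in which slices of models are models and operators are homomorphisms. The models of the empty list are the $D$-B-systems.

A \textbf{rule} over $\mathcal T$ is a morphism $j\colon P\to Q$ in $\Bsys_{\mathcal T}$. An \textbf{implementation} of $j$ on a model $\B$ assigns, to each context $\Gamma$ and each morphism $a\colon P\to\B/\Gamma$, a morphism $r_\Gamma(a)\colon Q\to\B/\Gamma$ with $r_\Gamma(a)\circ j=a$. A map $H$ \emph{preserves} implementations if
\[
H\circ r_\Gamma(a)=r_{H\Gamma}(H\circ a)
\]
for every $\Gamma$ in its source and every $a$.

A model of $\mathcal T$ extended by $j$ is a model of $\mathcal T$ with an implementation of $j$ that is preserved by all operators. Homomorphisms must preserve it too. At a limit stage, a model carries the implementations of all earlier rules.
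\end{defi}

\begin{defi}
A \textbf{$\mathcal T$-C-system} is a $D$-C-system $\E$ with implementations on $\UU\E$ of the successive rules of $\mathcal T$, such that
\begin{equation}\label{eq:natural}
f^*\circ r_\Gamma(a)=r_\Delta(f^*\circ a)\qquad\text{for every arrow }f\colon\Delta\to\Gamma .
\end{equation}
With the morphisms that preserve the implementations, these form a category $\Csys_{\mathcal T}$.
\end{defi}

This makes sense recursively. Condition \eqref{eq:natural} for the earlier rules, applied to the lifts of $f$, says that $f^*$ preserves their implementations.

\begin{exa}
Let $P$ be free on a closed type $A$ and a type $B$ over it, and let $Q$ be obtained by adjoining a closed type. An implementation is an operation $\Pi(A,B)$, and \eqref{eq:natural} reads
\[
\Pi(A,B)[f]=\Pi(A[f],B[\q(f,A)]).
\]
For $\lambda$-abstraction, take the model of this first rule that is free on $A$, $B$ and a term of $B$, and adjoin a term of $\Pi(A,B)$. For an equation, take $Q$ to be a quotient of $P$. Dependent sums, identity types and universes are presented in the same way, in any regime that has the structural rules needed to state them.
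\end{exa}

\begin{thm}\label{thm:constructors}
For every regime $D$ and every $D$-theory $\mathcal T$, the functor $\UU$ lifts to an equivalence $\Csys_{\mathcal T}\simeq\Bsys_{\mathcal T}$.
\end{thm}

\begin{proof}
Morphisms are subject to the same condition on both sides. By Theorem~\ref{thm:main} and induction on the list of rules, it therefore suffices to show that an implementation on $\UU\E$ satisfies \eqref{eq:natural} if and only if all operators preserve it.

The restrictions of operators to slices are the maps $f^*$, where $f$ is a lift of some $\pi_A$ or $\sect x$. Call these arrows \emph{elementary}. Preservation by operators is thus \eqref{eq:natural} for elementary arrows. The arrows satisfying \eqref{eq:natural} form a subcategory, so it remains to see that every arrow is a composite of elementary ones.

For arrows into $1$, this is (C1). An arrow into $\Gamma.A$ is $\q(g,A)\circ e$ by (C2). The head $e$ is a composite of elementary arrows. So is $g$, by induction on $\ell(\Gamma)$, and hence so is $\q(g,A)$, by functoriality of $\q$.
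\end{proof}

\section{Characterising $D$-B-systems as Garner's algebras}\label{sec:garner}

\subsection{Garner's monads}

A $D$-GAT is a generalised algebraic theory whose deduction rules are those for equality, those for renaming variables, and the structural rules in $D$. Morphisms are classes of interpretations, and these commute with the deduction rules. Taking derivable judgements modulo provable equality gives a functor $V\colon D\text{-}\mathbf{GAT}\to\Bfr$.

Garner shows that $V$ is monadic \cite[Prop.~12]{Gar15}. Its left adjoint sends a B-frame $X$ to a theory $GX$ without equations. This theory has one symbol $a$ for each judgement of $X$, whose arity $n$ is the length of the context of that judgement. It also has one basic judgement declaring $a(x_1,\dots,x_n)$. Put $T_D:=VG$.

We can describe $T_DX$ inside a B-system of raw syntax. Let $R(X)$ have as types in a context of length $n$, and also as terms of each such type, all expressions in these symbols and the variables $x_1,\dots,x_n$. Renumbering and substitution make $R(X)$ a B-system for the full regime. The basic judgements define a homomorphism of B-frames $\iota\colon X\to R(X)$.

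By induction on derivations, every equation derivable in $GX$ has identical sides. So the conversion rule yields nothing new, and $T_DX$ is the closure of $\iota X$ in $R(X)$ under the operations in $D$.

\subsection{Free $D$-B-systems}

The theory of $D$-B-systems is essentially algebraic. Hence each B-frame $X$ generates a free $D$-B-system $\eta\colon X\to FX$ (see \cite{PV07}). We use the notation of the $D$-C-system $\CC FX$. If $p\in D$, a \emph{variable} in context $\Delta$ is a term $W_{\Delta/\Delta'.B}\,\delta_B$ with $\Delta'.B\preceq\Delta$.

\begin{lem}\label{lem:standard}
Every judgement of $FX$ is a variable or has the form $(\eta a)[f]$, for a judgement $a$ of $X$ and an arrow $f$ of $\CC FX$.
\end{lem}

\begin{proof}
The judgements obtained from $\eta X$ by finitely many operations are closed under taking contexts and types. They therefore form a subsystem, which is all of $FX$. We argue by induction on their generation.

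The judgements $\eta a=(\eta a)[\id]$ and $\delta_B$ have the required form. An operator acts on judgements in a given context as ${-}[h]$ for some arrow $h$, so it sends $(\eta a)[f]$ to $(\eta a)[f\circ h]$. By $(WW)$ and $(W\delta)$, a weakening sends variables to variables. By $(SW)$, $(S\delta)$, $(U1)$ and $(U2)$, the operator $S_x$ sends a variable to a variable or to an iterated weakening of $x$. The latter has the required form because $x$ does.
\end{proof}

\begin{lem}\label{lem:injective}
The homomorphism $FX\to R(X)$ extending $\iota$ is injective, with image $T_DX$.
\end{lem}

\begin{proof}
For a judgement $J$ of $FX$, let $|J|$ be the expression in its image. Assign lists of expressions to the arrows of Definition~\ref{def:arrows} by
\[
|\varepsilon_\Delta|:=(),\qquad |(g,x)|:=(|g|,|x|),\qquad |g^+_\Delta|:=(|g|,x_{\ell(\Delta')+1}).
\]
By induction on $f\colon\Delta\to\Gamma$, the map $f^*$ acts on expressions by substituting $|f|$ for the first $\ell(\Gamma)$ variables and renumbering the others. Hence
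\[
|(\eta a)[f]|=a(|f|),\qquad |W_{\Delta/\Delta'.B}\,\delta_B|=x_{\ell(\Delta')+1}.
\]

We show, by induction on the size of $|J|$, that $J$ is determined by its context $\Delta$ and by $|J|$. We use Lemma~\ref{lem:standard}. If $|J|$ is some $x_i$, then $J$ is the $i$th variable of $\Delta$. Otherwise $J=(\eta a)[f]$, and $|J|$ determines $a$, the codomain of $f$, and the list $|f|$.

We recover $f$ from its domain and $|f|$, starting with the last entry of the list. First, this entry tells us which constructor was used. Indeed, both constructors are present only when $D$ is $\{s\}$ or $\{w,s\}$, and then no term of $FX$ has a variable as its expression. If $f=g^+_\Delta$, the entry determines the domain $\Delta'$ of $g$. If $f=(g,x)$, the entry is smaller than $|J|$, so it determines $x$ by the induction hypothesis. In both cases we continue with $g$. This proves the claim.

By induction on length, contexts are then determined by their images too. Thus the homomorphism is injective. In particular it reflects the equalities of contexts needed for an operation to be defined. So its image is closed under the operations in $D$. The image is also generated by $\iota X$, and hence it is $T_DX$.
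\end{proof}

\begin{thm}\label{thm:garner}
For every regime $D$, the monad $T_D$ is isomorphic to the free $D$-B-system monad, and $\Bsys_D$ is equivalent to $\mathbf{Alg}(T_D)$ over $\Bfr$. Hence
\[
D\text{-}\mathbf{GAT}\simeq\mathbf{Alg}(T_D)\simeq\Bsys_D\simeq\Csys_D .
\]
\end{thm}

\begin{proof}
Lemma~\ref{lem:injective} identifies $T_DX$ with $FX$, compatibly with the units. The action of $T_D$ on maps, and its multiplication $\mu_X\colon T_DT_DX\to T_DX$, are induced by interpretations. They therefore preserve the operations in $D$. By freeness, $T_Dk$ is the unique homomorphism extending $\eta\circ k$, and $\mu_X$ is the unique homomorphism extending the identity. So the two monads agree.

It remains to see that $\Bsys_D\to\Bfr$ is monadic. The arguments of each operation and of each axiom are tuples of judgements with matching initial segments. The set of such tuples is a functor of the underlying B-frame, so it preserves split coequalisers. Consider a pair of homomorphisms with a split coequaliser in $\Bfr$. The operations descend uniquely to the quotient. They satisfy the boundary equations and the axioms there, because all tuples lift along the section. For the same reason, the quotient is a coequaliser in $\Bsys_D$. Beck's theorem now applies.
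\end{proof}

The equivalence can be written without reference to GATs. An algebra $h\colon T_DX\to X$ has the operations
\[
W_AJ=h(W_{\eta A}\,\eta J),\qquad S_xJ=h(S_{\eta x}\,\eta J),\qquad \delta_A=h(\delta_{\eta A}).
\]
Conversely, the structure map $h$ of a $D$-B-system sends variables to the corresponding variables, and sends $(\eta a)[f]$ to $a[hf]$. Here $hf$ is obtained by applying $h$ to the contexts and terms in $f$.

\section{Independence of the axioms}\label{sec:indep}

\begin{thm}\label{thm:indep}
For each of the nine axioms of Definition~\ref{def:B}, there is a pre-B-system for the full regime that violates this axiom and satisfies the other eight.
\end{thm}

By forgetting operations, the axioms of every regime are independent as well. Every system of the form $\UU\E$ satisfies all the axioms of its regime. So $\UU$ ceases to be essentially surjective if any one axiom is omitted.

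The rest of this section constructs the nine examples.

\subsection{One sort: the axioms $(SS)$, $(U2)$, $(U3)$, $(W\delta)$ and $(WS)$}

Let $M$ be a set with a binary operation and an element $e$. Define a pre-B-system $\mathbb M$ with one context $n$ of each length. Its terms in context $n$ are the pairs $(i,a)$ with $1\le i\le n$ and $a\in M$. Weakening renumbers $i$. Substituting $(j,b)$ for the $m$th variable sends $(m,a)$ to $(j,ab)$, and renumbers all other terms. The generic term in context $n$ is $(n,e)$.

The first components satisfy all the axioms. On second components, $(SS)$ amounts to $(ab)c=a(bc)$, $(U2)$ to $eb=b$, and $(U3)$ to $ae=a$. In the other six axioms the two sides have identical second components. This gives three examples.
\begin{itemize}
\item A unital, non-associative $M$ violates only $(SS)$.
\item The set $\{0,1\}$ with $ab=a$ violates only $(U2)$.
\item The set $\{0,1\}$ with $ab=b$ violates only $(U3)$.
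\end{itemize}

Now let $M$ be the monoid $\{e,z\}$ with $zz=z$, so that $\mathbb M$ is a B-system. There are no closed terms, so nothing is ever substituted for the first variable.

\emph{The axiom $(W\delta)$.} Delete the terms $(1,e)$ in all contexts, and take $(1,z)$ as the generic term in context $1$. The remaining terms are closed under weakening and substitution, so the axioms without $\delta$ still hold. The axioms $(S\delta)$ and $(U2)$ involve only generic terms in contexts of length at least $2$, which are unchanged. The one changed instance of $(U3)$ holds because $zz=z$. But weakening at the front sends the new generic term to $(2,z)\neq(2,e)$.

\emph{The axiom $(WS)$.} Delete instead the terms $(1,z)$. Let $\rho$ replace $(1,z)$ by $(1,e)$, and replace each $S_x$ by $\rho S_x$. The axioms $(WW)$ and $(W\delta)$ are unaffected. So are $(S\delta)$ and $(U1)$--$(U3)$, since their right-hand sides are fixed by $\rho$. In $\mathbb M$ we have $\rho S_x=\rho S_{\rho x}\rho$, which gives $(SS)$. The weakenings in $(SW)$ are not at the front, so they commute with $\rho$, which gives $(SW)$.

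However, let $W$ be weakening at the front, let $x=(1,e)$ in context $1$, and let $J=(2,z)$ in context $2$. Then $W\rho S_xJ=(2,e)$, whereas $\rho S_{Wx}WJ=(2,z)$.

\subsection{A dependent type: the axiom $(S\delta)$}

Let $\mathbb A$ be the following syntactic B-system. It has closed types $N$, $X$, $Y$ and $K$, a constant $c:N$, and a type $V(t)$ for each term $t:N$. Its only terms are $c$ and the variables. Say that $S_x$ \emph{specialises} a type if $x=c$ and the type is $V(u)$, where $u$ is the variable substituted for.

Decorate each term of type $V(c)$ with an element of $\{e,z\}$, and give all other terms the decoration $e$. Generic terms have decoration $e$, and weakening preserves decorations. A term $S_xJ$ has decoration $z$ exactly when one of the following holds:
\begin{itemize}
\item $J$ has decoration $z$;
\item $J$ is the variable substituted for, and $x$ has decoration $z$;
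\item $S_x$ specialises the type of $J$.
\end{itemize}

Weakening does not affect these conditions, so $(WW)$, $(WS)$, $(SW)$ and $(W\delta)$ hold. No type is specialised in $(U1)$--$(U3)$, and generic terms have decoration $e$, so these hold too.

Consider $(SS)$ applied to a term $J$. A term substituted for the variable of $J$ has the same type as $J$ at that stage. So on either side, the decoration is $z$ exactly in two cases. The first is that $J$, or one of $x$ and $y$ that is successively substituted for its variable, has decoration $z$. The second is that the type of $J$ changes from $V(u)$, with $u$ a variable, to $V(c)$. Thus $(SS)$ holds.

Finally, $S_c\,\delta_{V(u)}$ has decoration $z$, and $\delta_{V(c)}$ has decoration $e$. So $(S\delta)$ fails.

\subsection{Labelled types: the axioms $(U1)$, $(SW)$ and $(WW)$}

Start again from $\mathbb A$. Label every occurrence of $K$ in a judgement by $0$ or $1$, whether it is an entry of the context or the final type. A variable of type $K$, whatever its label, counts as a term of both labelled types. The type of $\delta_K$ has the label of the last entry.

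An operator $O$ acts on the unlabelled syntax as before. It acts on the label of each occurrence of $K$ beyond its source context by a function $\varphi(O,\Theta)$. Here $\Theta$ is the list of all entries other than $K$ that precede the occurrence. This function is the identity except in the cases listed below, and we consider three choices.
\begin{enumerate}[label=(\roman*)]
\item It is constantly $0$ if $O$ substitutes $c$.
\item It is constantly $0$ if $O$ specialises an entry of $\Theta$.
\item It is constantly $0$ if $O$ weakens by $X$ and $X$ is not in $\Theta$. It is constantly $1$ if $O$ weakens by $Y$ and $Y$ is not in $\Theta$.
\end{enumerate}

Each choice gives a pre-B-system, and only the labels need checking. The entry and the type in $\delta_K$ have the same $\Theta$, so $(W\delta)$ and $(S\delta)$ hold. Substituting for a variable of type $K$ changes no label, so $(U2)$ holds. In $(WW)$, $(WS)$, $(SW)$ and $(SS)$, an occurrence that is not beyond both operators is treated identically on the two sides. It remains to consider occurrences beyond both.

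\emph{Choice (i).} Weakening preserves and reflects being $c$. Also, one of $x,y$ is $c$ if and only if one of $x,S_xy$ is $c$. So $(WW)$, $(WS)$, $(SW)$ and $(SS)$ hold. Since generic terms differ from $c$, so does $(U3)$. But $S_cW_N$ changes the label of the closed type $K$ from $1$ to $0$, so $(U1)$ fails.

\emph{Choice (ii).} The axiom $(WW)$ is trivial, and $(U3)$ holds as before. In $(WS)$ and $(U1)$, weakening creates no entry that mentions the variable substituted for, so these hold. For $(SS)$, let $x$ be substituted for $u$, and $y$ for a later variable $u'$. There are three cases.
\begin{itemize}
\item Both variables have type $N$. Then either side resets the label exactly when the composite substitution turns an entry $V(t)$ of $\Theta$, with $t$ a variable, into $V(c)$.
\item The variable $u$ does not have type $N$. Then either side resets the label exactly when $y=c$ and $V(u')$ is in $\Theta$.
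\item Only $u$ has type $N$. Then either side resets the label exactly when $x=c$ and $V(u)$ is in $\Theta$. Removing the entry of $u'$ first makes no difference: if its type is $V(u)$, then $y$ is an earlier variable of that type.
\end{itemize}
Thus $(SS)$ holds. On the type $K$ with label $1$ in context $u:N$, the map $S_cW_{V(u)}$ resets the label and $W_{V(c)}S_c$ does not. So $(SW)$ fails.

\emph{Choice (iii).} The axiom $(SS)$ is trivial. Every term of type $X$ or $Y$ is a variable, so substitution never changes which of $X$ and $Y$ occur in $\Theta$. Hence $(WS)$ and $(SW)$ hold. If the weakening in $(U1)$ or $(U3)$ is by $X$ or $Y$, then that type is already in $\Theta$, so these hold too. On the closed type $K$, weakening by $Y$ and then by $X$ gives the label $0$, while the opposite order gives $1$. So $(WW)$ fails.

This completes the proof of Theorem~\ref{thm:indep}.\qed

\section{Conclusion}

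For every regime, the operations on judgements determine a category of substitutions. The categories that arise are characterised by unique factorisation through context extension. The correspondence respects constructors, agrees with Garner's syntax, and needs each of Voevodsky's axioms.

Two extensions are not achieved here.
\begin{itemize}
\item Exchange and contraction are not among the rules we vary. Treating them separately would be a step towards linear and relevant dependent type theories.
\item All our structures are stratified. For the full regime, \cite{AENR25} also compares the unstratified E-systems and CE-systems. We do not know the right unstratified notions for the other five regimes.
\end{itemize}

\end{document}
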